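# Exact duality and a complete relational logic for continuous probabilistic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sound and complete coupling-based Hoare logic for probabilistic programs that sample from continuous distributions. The logic allows all Borel pre- and post-expectations and makes no termination assumption. Earlier completeness theorems assume countably many values. They rest on Strassen–Kantorovich duality, which is unsound as a proof rule for Borel assertions. We replace it by an exact duality theorem that holds for every Borel cost: either a coupling exists, and the usual dual tests together with a *variant* certify this, or there is a well-founded refutation. Refutations of arbitrarily high countable rank are needed. We also show that completeness cannot be achieved effectively. Validity is $\Sigma^1_1$-complete for programs that draw one uniform sample, and for the infinite traces of coin-flipping programs under one fixed temporal post-condition.

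## 1 Introduction

Relational program logics compare two probabilistic programs by means of couplings. In eRHL [1], the quantitative successor of pRHL [2], a judgment
$$\{\varphi\}\ C\sim D\ \{\psi\}$$
states that, for each pair of inputs, the output distributions of $C$ and $D$ have a coupling under which the expectation of $\psi$ is at most $\varphi$. Program equivalence, distance bounds and differential privacy can all be written in this form.

Since validity asserts that a coupling exists, a complete logic must account for couplings that ignore the structure of the programs. Avanzini, Barthe, Davoli and Grégoire [1] achieved this for several classes of judgments using Strassen's theorem [7], and asked about completeness in general. Later work [3, 4] used Kantorovich duality to treat all post-expectations of almost surely terminating programs. In each case the existence of a coupling is reduced to a family of *tests*, which are inequalities between separate expectations for the two programs.

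These results assume a countable set of values. This excludes Laplace and Gaussian noise, and it excludes the infinite traces of ordinary discrete programs. Outside the countable setting the method fails. Consider
$$\{0\}\quad x\xleftarrow{\$}[0,1]\ \sim\ x\xleftarrow{\$}[0,1]\quad\{[x\langle1\rangle\ge x\langle2\rangle]\},\tag{1}$$
where $[P]$ is the indicator of $P$. Judgment (1) asks for a coupling in which the left sample is strictly smaller. There is none, because the two samples have the same mean. Yet adding $\varepsilon$ modulo $1$ gives a coupling that fails only with probability $\varepsilon$, so every test is passed. This example is classical in optimal transport. For program logics it means that the duality rules of [1, 3, 4] become unsound.

**Contributions.** We determine what replaces duality, and how far completeness extends.

- *Exact duality.* For every Borel cost, we characterize the existence of a coupling within a given budget in two ways (Theorem 3.5). The first adds a *variant* to the usual tests and is suited to proofs. The second closes the tests under monotone limits, transfinitely, and is suited to refutations.
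- *A strict hierarchy.* For each countable ordinal $\alpha$, some relation passes all tests of rank $\alpha$ but supports no coupling (Theorem 3.6).
- *A complete logic.* The structural rules of eRHL, weakening, and one new rule are sound and complete for all programs and all Borel assertions (Theorems 4.2 and 4.4). The result extends to recursive procedures, and the duality extends to all Borel properties of pairs of infinite traces.
- *No effective logic.* No sound system with finite derivations and $\Pi^1_1$ side conditions is complete (Theorem 4.5). This remains true for the traces of discrete programs and the fixed post-condition "eventually always $v\langle1\rangle<v\langle2\rangle$" (Corollary 6.3).

**Comparison with [1, 3, 4].** The strongest earlier completeness theorem for probabilistic programs is that of [4]. It allows unbounded assertions, but requires countably many values and almost sure termination. We remove both restrictions. As in those works, completeness is extensional: assertions are arbitrary functions of the permitted kind, and side conditions are mathematical statements. Since we change the logical rules, we do not decide whether the original rules of [1] are complete for discrete programs.

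**Comparison with duality theory.** Kellerer [8] proved duality for bounded Borel costs, and Beiglböck and Schachermayer [9] for finite-valued ones. In both cases the infimum over couplings need not be attained. For general Borel costs there is a duality gap, which is closed in [10] by relaxing the transport problem and in [11] by modifying the cost. We keep the problem fixed and enlarge the dual.

**Organization of paper.** Section 2 defines the language and Section 3 states the duality theorems. Section 4 presents the logic, its completeness and the impossibility theorem. Sections 5 and 6 give applications and extensions, and Sections 7 and 8 discuss related work and conclude. The longer proofs are in the appendix.

## 2 Language

**Syntax.** Fix a finite set of variables and a Polish space $\mathsf{Val}$ of values. In examples, $\mathsf{Val}$ is a disjoint union of the reals and some discrete data types. The set $\mathsf{Mem}$ of memories carries the product topology. Statements are
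$$C,D::=\mathsf{skip}\mid x\xleftarrow{\$}d\mid C;D\mid \mathsf{if}\ b\ \mathsf{then}\ C\ \mathsf{else}\ D\mid\mathsf{while}\ b\ \mathsf{do}\ C .$$
Guards $b$ are Borel predicates, and $d$ is a Borel probability kernel from memories to values. An assignment is a sampling from a Dirac kernel. We treat $\mathsf{skip}$ as a unit for sequencing.

**Semantics.** A statement denotes a Borel sub-probability kernel $m\mapsto[\![C]\!]_m$. For Borel $f:\mathsf{Mem}\to[0,\infty]$, write $\mathrm{wp}(C,f)(m)=\int f\,d[\![C]\!]_m$. The semantics is given by the usual equations [21]:
$$\mathrm{wp}(\mathsf{skip},f)=f,\qquad \mathrm{wp}(x\xleftarrow{\$}d,f)(m)=\int f(m[x\mapsto v])\,d(m)(dv),$$
$$\mathrm{wp}(C;D,f)=\mathrm{wp}(C,\mathrm{wp}(D,f)).$$
A conditional selects a branch. For a loop, $\mathrm{wp}(\mathsf{while}\ b\ \mathsf{do}\ C,f)$ is the least fixed point of
$$g\mapsto[b]\cdot\mathrm{wp}(C,g)+[\neg b]\cdot f,$$
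which is the supremum of the iterates from $0$. A statement is *almost surely terminating* (AST) if every $[\![C]\!]_m$ has mass $1$.

## 3 Couplings

Let $\mu,\nu$ be probability measures on Polish spaces $X,Y$, and let $\Pi(\mu,\nu)$ be their set of couplings. We write $f\oplus g$ for the function $(x,y)\mapsto f(x)+g(y)$.

**Definition 3.1.** A *transport problem* consists of $\mu$, $\nu$, a Borel cost $c:X\times Y\to[0,\infty]$ and a budget $t\in[0,\infty)$. It is *solvable* if $\int c\,d\pi\le t$ for some $\pi\in\Pi(\mu,\nu)$.

A Borel relation $R$ supports a coupling exactly when the problem with $c=[\neg R]$ and $t=0$ is solvable. We use the following classical result, where lsc means lower semicontinuous.

**Proposition 3.2** (Kantorovich; [13, Lemmas 4.3 and 4.4, Theorems 4.1 and 5.10]). *The set $\Pi(\mu,\nu)$ is weakly compact. If $c$ is lsc, then $\pi\mapsto\int c\,d\pi$ is lsc. Its minimum equals the supremum of $\int f\,d\mu+\int g\,d\nu$ over bounded continuous $f,g$ with $f\oplus g\le c$.*

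### 3.1 Variants

In (1), the approximate couplings converge to a coupling outside the relation. A variant prevents this.

**Definition 3.3.** A *variant* for $c$ is an lsc function $w:X\times Y\to[0,\infty]$ such that the restriction of $c$ to $\{w\le n\}$ is lsc for each $n\in\mathbb N$.

If $c$ is lsc, then $0$ is a variant. If $c=[\neg R]$ and $R$ is an increasing union of closed sets $R_n$, then $\sum_k[\neg R_{n_k}]$ is a variant for any increasing sequence $(n_k)$. A bound on its expectation is a tail bound on the first $n$ for which $R_n$ holds.

**Lemma 3.4.** *If $\pi$ is a probability measure with $\int c\,d\pi<\infty$, then $c$ has a variant $w$ with $\int w\,d\pi\le1$.*

*Proof.* By Lusin's theorem there are compact sets $K_1\subseteq K_2\subseteq\cdots$ on which $c$ is continuous and whose complements satisfy $\pi(K_n^{\,c})\le2^{-n}$. Put $w=\sum_{n\ge1}[\neg K_n]$. This function is lsc, its integral is at most $1$, and $\{w\le n\}\subseteq K_{n+1}$. ∎

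### 3.2 Refutations

Fix a transport problem. For bounded Borel $h:X\times Y\to\mathbb R$ and countable ordinals $\alpha$, define $p_\alpha(h)\in[-\infty,\infty)$ by
$$\begin{aligned}
p_0(h)&=\inf\Big\{\int f\,d\mu+\int g\,d\nu+\lambda t\ :\ \lambda>0,\ \ h\le f\oplus g+\lambda c\Big\},\\
p_{\alpha+1}(h)&=\inf\Big\{\sup_n p_\alpha(h_n)\ :\ h_n\uparrow h\text{ pointwise}\Big\},\\
p_\alpha(h)&=\inf_{\beta<\alpha}p_\beta(h)\qquad\text{for limit }\alpha .
\end{aligned}$$
Here $f$, $g$ and the $h_n$ are bounded Borel functions. Each $p_\alpha(h)$ is an upper bound on $\int h\,d\pi$ for every solution $\pi$. Always $p_\alpha(0)\le0$, and we say that the problem is *refuted at rank $\alpha$* if $p_\alpha(0)<0$. A refutation is thus a countably branching well-founded tree with Kantorovich tests at its leaves.

For $c=[\neg R]$ and $t=0$, the definition simplifies to
$$p_0(h)=\inf\Big\{\int f\,d\mu+\int g\,d\nu\ :\ h\le f\oplus g\text{ on }R\Big\}.$$
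For example, (1) is refuted at rank $1$. The functions $h_n=-[x<y]\,(1-n(y-x))^+$ increase to $0$. On the relation, $h_n\le ny-nx-1$, so $p_0(h_n)\le-1$.

### 3.3 Exact duality

**Theorem 3.5** (Exact duality). *For every transport problem, the following are equivalent.*

1. *The problem is solvable.*
2. *There are a variant $w$ for $c$ and a number $B\in[0,\infty)$ such that, for all $\lambda>0$ and all bounded continuous $f,g$,*
$$f\oplus g\le c+\lambda w\quad\Longrightarrow\quad\int f\,d\mu+\int g\,d\nu\le t+\lambda B .$$
3. *The problem is not refuted at any countable rank.*

The proof is in Appendix A. The next theorem shows that no countable bound on the rank suffices.

Let $L$ be a countable linear order, and let $u_L$ be the fair-coin measure on $\{0,1\}^L$. Write $x\lhd_L y$ if there is $i\in L$ with $x_i=0$, $y_i=1$, and $x_j=y_j$ for all $j<i$. Let $\mathcal P_L$ be the problem of coupling $u_L$ with itself on $\lhd_L$.

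**Theorem 3.6** (Hierarchy).

1. *$\mathcal P_L$ is solvable if and only if $L$ is not a well-order.*
2. *If $L$ is a well-order of type at least $\omega\cdot(\alpha+1)$, then $\mathcal P_L$ is not refuted at rank $\alpha$.*

*Proof of (1).* Suppose $L$ is a well-order and $\pi$ is a solution. We show by induction on $i$ that $x_i=y_i$ almost surely. If this holds for the countably many $j<i$, then $x_i\le y_i$ almost surely. Since the two bits have the same mean, they are almost surely equal. Hence $x=y$ almost surely, contradicting $x\lhd_Ly$.

Conversely, let $i_1>i_2>\cdots$ be an infinite descending sequence. Read $x_{i_1},x_{i_2},\dots$ as a binary counter with $x_{i_1}$ least significant, and obtain $y$ by adding one. This is the dyadic odometer, which is defined almost everywhere and preserves $u_L$. If the carry stops at $i_k$, then $i_k$ is the least position that changes, and it changes from $0$ to $1$. So $x\lhd_Ly$. ∎

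Part (2) is proved in Appendix B.

## 4 The logic

**Judgments.** A judgment has the form $Z:\{\varphi\}\,C\sim D\,\{\psi\}$, where $Z$ is a set of values for the logical variables. For each $z\in Z$, the assertions $\varphi_z,\psi_z:\mathsf{Mem}^2\to[0,\infty]$ are Borel. We omit $Z$ and $z$ when possible. The tags $\langle1\rangle$ and $\langle2\rangle$ select a memory. The assertion $(b\mid\varphi)$ equals $\varphi$ where $b$ holds and $\infty$ elsewhere.

Divergence is treated as in [1]. Let $\mathsf{Mem}^\star$ be $\mathsf{Mem}$ with an isolated point $\star$ added. The probability measure $[\![C]\!]^\star_m$ puts the missing mass on $\star$, and $\psi^\star$ extends $\psi$ by $0$ when either argument is $\star$.

**Definition 4.1** (Validity). A judgment is *valid* if, for all $z,m_1,m_2$, some $\pi\in\Pi([\![C]\!]^\star_{m_1},[\![D]\!]^\star_{m_2})$ satisfies $\int\psi_z^\star\,d\pi\le\varphi_z(m_1,m_2)$.

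### 4.1 Deductive system

The structural rules are those of eRHL, with integrals in place of sums.

*Two-sided rules.* In Sample, $\gamma_z(m_1,m_2)$ is a coupling of $d_1(m_1)$ and $d_2(m_2)$ that is Borel in the memories.
$$\frac{}{\{\varphi\}\,\mathsf{skip}\sim\mathsf{skip}\,\{\varphi\}}\ \text{Skip}\qquad
\frac{\{\varphi\}\,C_1\sim D_1\,\{\xi\}\qquad\{\xi\}\,C_2\sim D_2\,\{\psi\}}{\{\varphi\}\,C_1;C_2\sim D_1;D_2\,\{\psi\}}\ \text{Seq}$$
$$\frac{}{\{\int\psi[x\langle1\rangle\mapsto v_1,\,y\langle2\rangle\mapsto v_2]\,d\gamma\}\ x\xleftarrow{\$}d_1\sim y\xleftarrow{\$}d_2\ \{\psi\}}\ \text{Sample}$$
$$\frac{\{b_1\wedge b_2\mid\varphi\}\,C_1\sim D_1\,\{\psi\}\qquad\{\neg b_1\wedge\neg b_2\mid\varphi\}\,C_2\sim D_2\,\{\psi\}}{\{b_1\leftrightarrow b_2\mid\varphi\}\ \mathsf{if}\ b_1\ \mathsf{then}\ C_1\ \mathsf{else}\ C_2\sim\mathsf{if}\ b_2\ \mathsf{then}\ D_1\ \mathsf{else}\ D_2\ \{\psi\}}\ \text{If}$$
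$$\frac{\{b_1\wedge b_2\mid\varphi\}\,C\sim D\,\{b_1\leftrightarrow b_2\mid\varphi\}}{\{b_1\leftrightarrow b_2\mid\varphi\}\ \mathsf{while}\ b_1\ \mathsf{do}\ C\sim\mathsf{while}\ b_2\ \mathsf{do}\ D\ \{\neg b_1\wedge\neg b_2\mid\varphi\}}\ \text{While}$$
The guard $b_i$ is evaluated in memory $i$.

*One-sided rules.* Each has a mirror image.
$$\frac{}{\{\int\psi[x\langle1\rangle\mapsto v]\,d\langle1\rangle(dv)\}\ x\xleftarrow{\$}d\sim\mathsf{skip}\ \{\psi\}}\ \text{Sample-L}$$
$$\frac{\{b_1\mid\varphi\}\,C_1\sim\mathsf{skip}\,\{\psi\}\qquad\{\neg b_1\mid\varphi\}\,C_2\sim\mathsf{skip}\,\{\psi\}}{\{\varphi\}\ \mathsf{if}\ b_1\ \mathsf{then}\ C_1\ \mathsf{else}\ C_2\sim\mathsf{skip}\ \{\psi\}}\ \text{If-L}$$
$$\frac{\{b_1\mid\varphi\}\,C\sim\mathsf{skip}\,\{\varphi\}}{\{\varphi\}\ \mathsf{while}\ b_1\ \mathsf{do}\ C\sim\mathsf{skip}\ \{\neg b_1\mid\varphi\}}\ \text{While-L}$$

*Logical rules.* Rule Weaken passes from $Z':\{\varphi'\}\,C\sim D\,\{\psi'\}$ to $Z:\{\varphi\}\,C\sim D\,\{\psi\}$, provided every $z\in Z$ has some $z'\in Z'$ with $\varphi_z\ge\varphi'_{z'}$ and $\psi'_{z'}\ge\psi_z$. The stronger consequence rule of [1] must be dropped. It takes infima over couplings, and would derive (1) from the valid judgments with pre-expectation $\varepsilon>0$.

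The new rule has two one-sided premises. Their logical variables $f,g$ range over the set $\mathcal C$ of bounded continuous functions $\mathsf{Mem}\to[0,\infty)$.
$$\frac{f\in\mathcal C:\{F_f\langle1\rangle\}\,C\sim\mathsf{skip}\,\{f\langle1\rangle\}\qquad g\in\mathcal C:\{G_g\langle2\rangle\}\,\mathsf{skip}\sim D\,\{g\langle2\rangle\}}{Z:\{\varphi\}\,C\sim D\,\{\psi\}}\ \text{Dual}$$
The side condition is as follows. Whenever $\varphi_z(m_1,m_2)<\infty$, there are a variant $w$ for $\psi_z$ and a number $B\in[0,\infty)$ such that, for all $\lambda>0$, $K\ge0$ and $f,g\in\mathcal C$ bounded by $K$,
$$f\oplus g\le\psi_z+\lambda w+K\quad\Longrightarrow\quad F_f(m_1)+G_g(m_2)\le\varphi_z(m_1,m_2)+\lambda B+K.\tag{2}$$
The rule has no termination condition.

### 4.2 Example

Let $C$ be $x\xleftarrow{\$}[0,1]$. Let $D$ draw two uniform samples $y,y'$ and set $x$ to their maximum. We derive
$$\{0\}\ C\sim D\ \{[\neg(x\langle1\rangle<x\langle2\rangle)]\}.$$
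Take $w=(x\langle2\rangle-x\langle1\rangle)^{-1/2}$ where $x\langle1\rangle<x\langle2\rangle$, and $w=\infty$ elsewhere. The one-sided rules give $F_f$ and $G_g$ as integrals.

The maximum $s=\max(y,y')$ has density $2s$, so $s^2$ is uniform. Substituting $s^2$ for the sample in $F_f$, the hypothesis of (2) gives
$$F_f(m_1)+G_g(m_2)\le K+\lambda\int_0^1\frac{2s\,ds}{\sqrt{s-s^2}}\le K+4\lambda .$$
So Dual applies with $B=4$.

### 4.3 Soundness and completeness

**Theorem 4.2** (Soundness). *Every derivable judgment is valid.*

The proof is in Appendix C. Rule Dual follows from Theorem 3.5, and Rules Seq and While need a measurable choice of couplings.

For completeness we first derive the most general one-sided judgments, following [1].

**Lemma 4.3.** *For every $C$ and every family of Borel functions $f_z:\mathsf{Mem}\to[0,\infty]$, the judgment $Z:\{\mathrm{wp}(C,f_z)\langle1\rangle\}\,C\sim\mathsf{skip}\,\{f_z\langle1\rangle\}$ is derivable. So is its mirror image.*

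*Proof.* By induction on $C$. Skip and sampling are axioms. For $C_1;C_2$, use Seq with the intermediate assertion $\mathrm{wp}(C_2,f)$. For a conditional, use Weaken on each branch and then If-L.

For a loop $W=\mathsf{while}\ b\ \mathsf{do}\ C_0$, let $I=\mathrm{wp}(W,f)$. The fixed-point equation gives $(b\mid I)\ge\mathrm{wp}(C_0,I)$ and $(\neg b\mid I)\ge f$. The first inequality and the induction hypothesis give the premise of While-L with invariant $I$. The second lets us weaken its conclusion. ∎

**Theorem 4.4** (Completeness). *Every valid judgment is derivable. If each $\psi_z$ is lsc, the variant can be taken to be $0$.*

*Proof.* Apply Dual with $F_f=\mathrm{wp}(C,f)$ and $G_g=\mathrm{wp}(D,g)$. Lemma 4.3 gives the premises.

For the side condition, fix $z,m_1,m_2$ with $\varphi_z(m_1,m_2)<\infty$, and let $\pi$ witness validity. Lemma 3.4 gives a variant $w$ for $\psi_z^\star$ with $\int w\,d\pi\le1$. If $\psi_z$ is lsc, take $w=0$ instead. The restriction of $w$ to $\mathsf{Mem}^2$ is a variant for $\psi_z$.

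Let $f,g,\lambda,K$ satisfy the hypothesis of (2), and extend $f$ and $g$ by $0$ at $\star$. Since both are bounded by $K$, the inequality $f\oplus g\le\psi_z^\star+\lambda w+K$ holds on all of $(\mathsf{Mem}^\star)^2$. Integrating it against $\pi$ gives the conclusion of (2) with $B=1$. ∎

### 4.4 No effective logic is complete

Rule Dual asks for a variant, which is an infinite object. One might hope for a complete system in the style of Cook, with finitely described assertions and an oracle for their entailments. We show that there is none.

Call a proof system *finitary* if its derivations are coded by natural numbers and their correctness is a $\Pi^1_1$ property. This allows as side conditions all truths of arithmetic, and all pointwise inequalities between arithmetically defined assertions.

We use two facts from recursion theory [15]. First, there is a computable sequence $(L_e)$ of linear orders on $\mathbb N$ such that $\{e:L_e\text{ is a well-order}\}$ is $\Pi^1_1$-complete. Second, $\Pi^1_1$ is closed under existential quantification over numbers and over hyperarithmetical reals.

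Identify a real in $[0,1]$ with its sequence of binary digits, and let $J_e$ be the judgment
$$\{0\}\quad x\xleftarrow{\$}[0,1]\ \sim\ x\xleftarrow{\$}[0,1]\quad\{[\neg(x\langle1\rangle\lhd_{L_e}x\langle2\rangle)]\}.$$

**Theorem 4.5.** *The set $\{e:J_e\text{ is valid}\}$ is $\Sigma^1_1$-complete. Hence no sound finitary system derives all valid $J_e$. Moreover, some valid $J_e$ has no hyperarithmetical witness coupling.*

*Proof.* By Theorem 3.6(1), $J_e$ is valid exactly when $L_e$ is not a well-order. So the set is $\Sigma^1_1$-complete, and in particular it is not $\Pi^1_1$. Derivability in a finitary system is $\Pi^1_1$, which gives the second claim.

For the third, code a coupling of the digit sequences by its values on cylinders. The relation $\lhd_{L_e}$ is $\Sigma^0_2$ uniformly in $e$, so being a witness for $J_e$ is an arithmetical property. If every valid $J_e$ had a hyperarithmetical witness, validity would be $\Pi^1_1$. ∎

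In particular, a logic that extracts a computable product program from each derivation cannot be complete.

## 5 Applications

The characterizations of [1] now extend to continuous programs.

**Corollary 5.1.** *Let $C,D$ be AST, and let $P,Q$ be Borel relations on memories.*

1. *The pRHL judgment $\{P\}\,C\sim D\,\{Q\}$ is valid iff $\{P\mid0\}\,C\sim D\,\{[\neg Q]\}$ is derivable.*
2. *The statistical distance of the outputs is bounded by $\varphi$ iff $\{\varphi\}\,C\sim D\,\{[\neq]\}$ is derivable.*
3. *For an lsc metric $\rho$ and $r\ge1$, the $r$-th power of the $r$-Wasserstein distance is bounded by $\varphi$ iff $\{\varphi\}\,C\sim D\,\{\rho^r\}$ is derivable.*
4. *$C$ is $(\epsilon,\delta)$-differentially private on $P$-related inputs iff*
$$\{P\mid e^\epsilon+\delta\}\ C\sim C\ \{[A]\langle1\rangle+e^\epsilon[\neg A]\langle2\rangle\}$$
*is derivable, where the logical variable $A$ ranges over Borel sets.*

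*Proof.* By Theorems 4.2 and 4.4 we may replace derivability by validity. Item 1 is then the definition of pRHL validity. In items 2 and 3 the distance is the infimum of an lsc cost over couplings, and the infimum is attained by Proposition 3.2. In item 4 every coupling gives the same expectation, and the resulting inequality is the definition of privacy. ∎

## 6 Extensions of the logic

### 6.1 Procedure calls

Add parameterless, mutually recursive procedures $p$ with bodies $C_p$. Their semantics is the supremum of the approximants $\eta_n$, where $\eta_0$ diverges and $\eta_{n+1}$ runs the bodies under $\eta_n$.

A context $\Gamma$ is a set of one-sided judgments about procedure names. Rule Call derives any member of $\Gamma$. Rule Ind is used once, at the root of a derivation. It discharges $\Gamma$, provided each judgment in $\Gamma$ has been derived under $\Gamma$ for the body of its procedure.

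**Theorem 6.1.** *The extended logic is sound and complete.*

*Proof.* The proof of Theorem 4.2 only uses that statements denote Borel kernels. So the other rules are sound under any interpretation of procedures that satisfies $\Gamma$. A one-sided judgment is an upper bound on an integral. Each member of $\Gamma$ therefore holds under $\eta_0$, passes from $\eta_n$ to $\eta_{n+1}$ by the premises of Ind, and passes to the supremum by monotone convergence.

For completeness, let $\Gamma$ contain $\{\mathrm{wp}(p,f)\langle1\rangle\}\,p\sim\mathsf{skip}\,\{f\langle1\rangle\}$ and its mirror image for each $p$, with $f$ ranging over all non-negative Borel functions. Lemma 4.3 extends to calls by Call and Weaken. Applied to the bodies, it gives the premises of Ind, since $\mathrm{wp}(p,f)=\mathrm{wp}(C_p,f)$. The proof of Theorem 4.4 is unchanged. ∎

### 6.2 Infinite traces

For an AST statement $C$, let $\tau_C(m)$ be the law on $\mathsf{Mem}^{\mathbb N}$ of the sequence of memories obtained by repeating $C$ from $m$. A *finite test* is a bounded Borel function of finitely many entries of a trace. Its expectation is obtained by nesting $\mathrm{wp}$ finitely often. After a shift by a constant, Lemma 4.3 derives each step, with the earlier entries as logical variables.

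Finite tests suffice for all Borel relational properties, including liveness.

**Theorem 6.2.** *For $\mu=\tau_C(m_1)$, $\nu=\tau_D(m_2)$ and any Borel cost on pairs of traces, Theorem 3.5 remains true with finite tests in place of continuous functions in item 2.*

*Proof.* If $\pi$ is a solution, take $w$ from Lemma 3.4 and integrate.

Conversely, assume the condition for finite tests, and let $f,g$ be bounded and continuous with $f\oplus g\le c+\lambda w$. Let $f_n(x)$ be the infimum of $f$ over the traces that share the first $n$ entries of $x$, and define $g_n$ likewise. These functions are upper semicontinuous, so they are finite tests. They satisfy $f_n\oplus g_n\le c+\lambda w$, and they increase to $f$ and $g$ by continuity. Bounded convergence gives item 2 of Theorem 3.5. ∎

The impossibility theorem also carries over, with no real numbers in the program and a fixed post-condition.

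**Corollary 6.3.** *There is a computable sequence of discrete programs $C_e$ for which the following problem is $\Sigma^1_1$-complete: can two infinite runs of $C_e$ be coupled so that, almost surely, $v\langle1\rangle<v\langle2\rangle$ in all but finitely many rounds?*

*Proof.* In each round, $C_e$ appends a fair coin to an initially empty list. It then sets $v$ to the binary number formed by the coins drawn so far, where positions that are smaller in $L_e$ are more significant. A trace determines its coin sequence, and conversely.

If $x\lhd_{L_e}y$ at position $i$, then $v\langle1\rangle<v\langle2\rangle$ in every round after coin $i$ is drawn. If $L_e$ is a well-order, then any two distinct sequences are comparable under $\lhd_{L_e}$, so the converse holds too. By Theorem 3.6(1), the coupling exists exactly when $L_e$ is not a well-order. ∎

## 7 Related work

**Relational logics for continuous programs.** Sato [5] extends approximate relational Hoare logic to continuous sampling by defining validity through tests, without witness couplings. Approximate span liftings [6] use witnesses, given by measurable maps. We know of no earlier completeness theorem for a coupling-based logic in the continuous setting. The Kantorovich lifting underlying quantitative relational reasoning is developed in [20].

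**Duality and limits.** The passage from continuity under monotone limits to countably additive measures goes back to Daniell and Choquet; see [16, 17]. Our proof of Theorem 3.5 adapts Choquet's capacitability argument. Closing dual objects under limits is also used in pathwise finance, notably by Vovk [18]. Lexicographic orders on transfinite products appear in the study of optimality and uniqueness of transport plans by Bianchini and Caravenna [12]. To our knowledge, the exact characterization by countable ranks and the strictness of that hierarchy are new.

**Ordinals in program logics.** Termination under countable nondeterminism needs ordinal variants and is $\Pi^1_1$-complete [19]. For couplings the roles are reversed. Refutations are well-founded trees, and validity is $\Sigma^1_1$-complete.

## 8 Conclusion

Coupling-based reasoning admits a complete logic for continuous programs, once the dual tests are supplemented by a variant. No variant is needed for lower semicontinuous post-expectations. For general Borel assertions, refutations reach arbitrarily high countable rank and no finitary logic is complete. We leave open the complexity of validity for the traces of finite-state programs and $\omega$-regular post-conditions.

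## Appendix A. Proof of Theorem 3.5

**(1) ⇒ (2).** Take $w$ from Lemma 3.4 and $B=1$. Integrate $f\oplus g\le c+\lambda w$ against a solution.

**(2) ⇒ (1).** First, $c+\lambda w$ is lsc for every $\lambda>0$. Indeed, suppose $z_k\to z$ and $(c+\lambda w)(z_k)$ converges to a finite limit. Then the $z_k$ eventually lie in one closed set $\{w\le n\}$, on which both $c$ and $w$ are lsc.

By Proposition 3.2, for each $\lambda>0$ there is therefore a coupling $\pi_\lambda$ with
$$\int c\,d\pi_\lambda+\lambda\int w\,d\pi_\lambda\le t+\lambda B.\tag{3}$$
Consider the set
$$\mathcal K=\Big\{(a,a')\in[0,\infty)^2:\ \exists\pi\in\Pi(\mu,\nu).\ \int c\,d\pi\le a\ \text{ and }\int w\,d\pi\le a'\Big\}.$$
It is non-empty, convex and upward closed.

It is also closed. Let $(a_k,a_k')\to(a,a')$ with witnesses $\pi_k$, and pass to a subsequence converging weakly to a coupling $\pi$. Lower semicontinuity gives $\int w\,d\pi\le a'$ and $\int(c+\lambda w)\,d\pi\le a+\lambda a'$ for every $\lambda>0$. Letting $\lambda\to0$ gives $\int c\,d\pi\le a$.

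Suppose $(t,B)\notin\mathcal K$. By strict separation there are $s,s'$ and $\eta>0$ such that
$$sa+s'a'\ge st+s'B+\eta\qquad\text{for all }(a,a')\in\mathcal K .$$
Upward closure forces $s,s'\ge0$. Since $a,a'\ge0$, we may increase $s$ and $s'$ slightly, at the price of halving $\eta$. So assume $s,s'>0$. Then (3) with $\lambda=s'/s$ is a contradiction. Hence $(t,B)\in\mathcal K$, and the problem is solvable.

**(1) ⇒ (3).** For a solution $\pi$, induction on $\alpha$ gives $\int h\,d\pi\le p_\alpha(h)$. The successor step is monotone convergence.

**(3) ⇒ (1).** We proceed in four steps.

*Step 1: a continuous sublinear functional.* The $p_\alpha$ decrease with $\alpha$, as constant sequences show. By induction, each $p_\alpha$ is monotone, subadditive and positively homogeneous, and satisfies
$$p_\alpha(h+f\oplus g)=p_\alpha(h)+\int f\,d\mu+\int g\,d\nu .$$
For monotonicity at a successor, note that if $h\le h'$ and $h'_n\uparrow h'$, then $\min(h,h'_n)\uparrow h$.

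Let $p=\inf_{\alpha<\omega_1}p_\alpha$. It has the same properties. By (3) we have $p(0)=0$, so $\inf h\le p(h)\le\sup h$.

A non-increasing $\omega_1$-sequence of reals is eventually constant. So, given $h_n\uparrow h$, there is one countable $\alpha$ with $p_\alpha(h_n)=p(h_n)$ for all $n$. Then
$$p(h)\le p_{\alpha+1}(h)\le\sup_np(h_n)\le p(h).$$
Thus $p$ is continuous along increasing sequences.

*Step 2: coordinates.* Choose countable bases of $X$ and $Y$ that are closed under finite intersections. Let $\mathcal S$ consist of the sets $U\times Y$ and $X\times V$ for basic $U,V$, together with the sets $\{c>r\}$ for rational $r$.

There is a finer zero-dimensional Polish topology on $\Omega=X\times Y$, with the same Borel sets, in which all members of $\mathcal S$ are clopen [14, §13.A]. With this topology, $\Omega$ is homeomorphic to a closed subset of $\mathbb N^{\mathbb N}$ [14, Theorem 7.8]. Write $z_0,z_1,\dots$ for the coordinates of $z\in\Omega$.

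*Step 3: a tight linear functional.* Let $i_1,i_2,\dots$ list every natural number infinitely often. Put $h_0=0$ and
$$h_j=h_{j-1}-j\,[z_{i_j}>n_j],$$
where $n_j$ is large enough that $p(h_j)>-1$. This is possible by Step 1, because $h_{j-1}-j\,[z_{i_j}>n]$ increases to $h_{j-1}$ as $n\to\infty$.

By Hahn–Banach there is a linear functional $P_j\le p$ on the bounded Borel functions with $P_j(h_j)=p(h_j)$. Every linear $P\le p$ is positive and satisfies $P(f\oplus g)=\int f\,d\mu+\int g\,d\nu$. For $l\le j$ we have $h_j\le-l\,[z_{i_l}>n_l]$, and hence
$$P_j([z_{i_l}>n_l])\le1/l .$$
The linear functionals below $p$ form a compact set under pointwise convergence. Let $P$ be a cluster point of $(P_j)$. Then $\inf_nP([z_i>n])=0$ for every $i$.

*Step 4: countable additivity.* Let $A_k$ be clopen sets decreasing to $\emptyset$, and let $\varepsilon>0$. Choose $N_i$ with $P([z_i>N_i])\le\varepsilon2^{-i-1}$.

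For some $k$, no point of $A_k$ satisfies $z_i\le N_i$ for all $i\le k$. Otherwise, choose such a point for each $k$. A diagonal subsequence converges in $\mathbb N^{\mathbb N}$, and its limit lies in $\Omega$ and in every $A_k$, which is impossible. For this $k$ we get $P([A_k])\le\varepsilon$.

So $P$ is countably additive on the clopen algebra, and extends to a Borel probability measure $\pi$. Its marginals agree with $\mu$ and $\nu$ on the chosen bases, so $\pi\in\Pi(\mu,\nu)$. Finally, $\min(c,n)$ is a uniform limit of simple functions with clopen level sets. Therefore
$$\int\min(c,n)\,d\pi=P(\min(c,n))\le p_0(\min(c,n))\le t .$$
Letting $n\to\infty$ shows that $\pi$ is a solution. ∎

## Appendix B. Proof of Theorem 3.6(2)

Write $p^L_\alpha$ for the functionals of $\mathcal P_L$. Let $L_0$ be an initial segment of $L$ whose complement $L_1$ is infinite. Choose $k$ positions in $L_1$ and read them as a counter, with smaller positions more significant.

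Let $x$ have law $u_L$, and obtain $y$ by incrementing the counter modulo $2^k$. This is a coupling of $u_L$ with itself. The counter overflows with probability $\varepsilon=2^{-k}$.

- Given no overflow, $(x,y)$ has a law $\sigma$ concentrated on $\lhd_L$.
- Given overflow, $x$ and $y$ have a common uniform restriction to $L_0$. It is independent of their restrictions $(x',y')$ to $L_1$, whose joint law we call $\kappa$.

For a bounded Borel $h$ and $x_0,y_0\in\{0,1\}^{L_0}$, put $\bar h(x_0,y_0)=\int h(x_0x',y_0y')\,d\kappa(x',y')$. We claim that, for all $\alpha$ and $h$,
$$p^L_\alpha(h)\ \ge\ (1-\varepsilon)\int h\,d\sigma+\varepsilon\,p^{L_0}_\alpha(\bar h).\tag{4}$$

For $\alpha=0$, suppose $h\le f\oplus g$ on $\lhd_L$. Let $\bar f$ and $\bar g$ be the averages of $f$ and $g$ over the two marginals of $\kappa$. Since $L_0$ is an initial segment, $x_0\lhd_{L_0}y_0$ implies $x_0x'\lhd_Ly_0y'$. Hence $\bar h\le\bar f\oplus\bar g$ on $\lhd_{L_0}$. The claim follows from the identity
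$$\int f\,du_L+\int g\,du_L=(1-\varepsilon)\int f\oplus g\,d\sigma+\varepsilon\Big(\int\bar f\,du_{L_0}+\int\bar g\,du_{L_0}\Big).\tag{5}$$
For a successor, apply (4) to a sequence $h_n\uparrow h$, and use $\bar h_n\uparrow\bar h$ and monotone convergence. For a limit, take infima.

We now prove the theorem by induction on $\alpha$.

*Rank $0$.* Here $L$ is infinite, so we may take $L_0=\emptyset$. If $f\oplus g\ge0$ on $\lhd_L$, then (5) gives
$$\int f\,du_L+\int g\,du_L\ge-2^{-k}(\|f\|_\infty+\|g\|_\infty)$$
for every $k$. So $p_0^L(0)=0$.

*Rank $\alpha+1$.* Let $L_0$ be the initial segment of type $\omega\cdot(\alpha+1)$. Its complement is infinite. By induction $p^{L_0}_\alpha(0)=0$, so $p_\alpha^{L_0}(h')\ge\inf h'$ for every $h'$. Let $h_n\uparrow0$ with $h_1\ge-M$. By (4),
$$\sup_np^L_\alpha(h_n)\ \ge\ \lim_n\,(1-\varepsilon)\int h_n\,d\sigma-\varepsilon M=-2^{-k}M .$$
Since $k$ is arbitrary, $p^L_{\alpha+1}(0)=0$.

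*Limit rank.* The induction hypothesis applies to $L$ at every smaller rank. ∎

## Appendix C. Proof of soundness

Fix a value of the logical variables. Where the pre-expectation is infinite, the product coupling is a witness.

**Immediate rules.** Skip and Sample exhibit their witnesses. Rules If and If-L follow by case analysis, and Weaken follows by monotonicity.

When the right program is $\mathsf{skip}$, there is only one coupling, and validity reads
$$\mathrm{wp}(C,\psi(\cdot,m_2))\le\varphi(\cdot,m_2)\qquad\text{for all }m_2 .$$
This gives Sample-L. For While-L, the premise says that $\varphi(\cdot,m_2)$ is a pre-fixed point of the loop functional, so it bounds the least fixed point.

**Choice of witnesses.** Put $[\![C]\!]^\star_\star=\delta_\star$, and suppose $\{\varphi\}\,C\sim D\,\{\psi\}$ is valid. Consider the triples $(m_1,m_2,\pi)$ with $m_i\in\mathsf{Mem}^\star$ such that
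$$\pi\in\Pi([\![C]\!]^\star_{m_1},[\![D]\!]^\star_{m_2})\qquad\text{and}\qquad\int\psi^\star\,d\pi\le\varphi^\star(m_1,m_2).$$
They form a Borel set [14, §17.E]. Every section is non-empty, since the product coupling has cost $0$ when an input is $\star$.

By the Jankov–von Neumann theorem [14, Theorems 18.1 and 21.10], there is a universally measurable choice $\kappa(m_1,m_2)$ of witness. So for every probability measure $\rho$ on pairs, the mixture $\rho\kappa=\int\kappa\,d\rho$ is defined.

**Rule Seq.** Let $\rho$ witness the first premise, and let $\kappa$ be a choice of witnesses for the second. Then $\rho\kappa$ has the required marginals, and
$$\int\psi^\star\,d(\rho\kappa)\le\int\xi^\star\,d\rho\le\varphi(m_1,m_2).$$

**Rule While.** Let $I=(b_1\leftrightarrow b_2\mid\varphi)$. Let $S_i$ be the kernel on $\mathsf{Mem}^\star$ that runs the $i$-th loop body on memories satisfying $b_i$, and stays put otherwise. Define a kernel $T$ on pairs. It is a choice of witnesses for the premise where both guards hold, and the product of $S_1$ and $S_2$ elsewhere.

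We have $\int I^\star\,dT\le I^\star$ everywhere:

- If both guards hold, this is the premise.
- If both fail, the pair does not move.
- If they disagree, then $I=\infty$.
- If one side is $\star$, both sides of the inequality are $0$.

Let $\rho_n$ be the law after $n$ steps of $T$ from $(m_1,m_2)$. Its $i$-th marginal is $\delta_{m_i}S_i^n$. The restriction of this marginal to the memories falsifying $b_i$ increases to the output $\mu_i$ of the $i$-th loop.

Let $E$ be the set of pairs of memories falsifying both guards. Its points are absorbing, so the restrictions of $\rho_n$ to $E$ increase to a measure $\rho$. Writing $|\cdot|$ for total mass, the marginals $\rho^{(i)}$ of $\rho$ satisfy $\rho^{(i)}\le\mu_i$, and
$$|\rho|\ge|\mu_1|+|\mu_2|-1,\qquad\int I\,d\rho\le I(m_1,m_2).$$
The first inequality is the limit of the union bound for $\rho_n$, and the second follows by monotone convergence.

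Extend $\rho$ by pairing $\mu_1-\rho^{(1)}$ and $\mu_2-\rho^{(2)}$ with $\star$, and put the remaining mass $1-|\mu_1|-|\mu_2|+|\rho|\ge0$ on $(\star,\star)$. The result couples the two outputs. On $E$ the post-expectation equals $I$, and the added mass has cost $0$.

**Rule Dual.** Fix inputs with $t=\varphi(m_1,m_2)<\infty$, and let $w,B$ be as in the side condition. Then $w^\star$ is a variant for $\psi^\star$. We verify item 2 of Theorem 3.5.

Let $f',g'$ be bounded and continuous on $\mathsf{Mem}^\star$, with $f'\oplus g'\le\psi^\star+\lambda w^\star$. Put
$$K=-f'(\star)-g'(\star),\qquad f=(f'-f'(\star))^+,\qquad g=(g'-g'(\star))^+ .$$
The inequality at pairs containing $\star$ gives $K\ge0$ and $f,g\le K$.

Moreover, $f\oplus g\le\psi+\lambda w+K$ on $\mathsf{Mem}^2$. Where both summands are positive, this is the assumed inequality. Elsewhere $f\oplus g\le K$.

The premises and (2) now give
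$$\begin{aligned}
\int f'\,d[\![C]\!]^\star_{m_1}+\int g'\,d[\![D]\!]^\star_{m_2}&\le\mathrm{wp}(C,f)(m_1)+\mathrm{wp}(D,g)(m_2)-K\\
&\le F_f(m_1)+G_g(m_2)-K\ \le\ t+\lambda B .
\end{aligned}$$
Theorem 3.5 provides the witness. ∎
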